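\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\W}{\mathcal W}
\newcommand{\Ku}{\overline K}
\newcommand{\Kl}{\underline K}
\newcommand{\Pu}{\overline P}
\newcommand{\Pl}{\underline P}

\begin{document}

\title{Causal Inference under Kink Bunching\\ without Rank Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A kinked policy moves the variable that determines treatment, so measuring its effect on another outcome requires knowing where the observed agents would otherwise have been. Lu, Wang, and Xie (2024) resolve this by assuming rank invariance, which excludes unobserved differences in responsiveness. We remove that assumption. Responses may be arbitrarily heterogeneous, or confined to a known band, and may depend on outcomes in any way. The counterfactual need only be known approximately and on a local window. For a bounded outcome we obtain, in closed form, the sharp identified set for the effects on bunchers and on all windows of shifters jointly. The set reduces to the earlier formulas under rank invariance. Under a nondegeneracy condition, an effect is point identified if and only if the band forces rank invariance at the endpoints of its window. When the counterfactual outcome distribution is also known, we give sharp bounds on mean and quantile effects and the exact joint set for the buncher and shifter effects.
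\end{abstract}

\section{Introduction}

Tax brackets, reimbursement caps, and subsidy ceilings all make an activity more expensive beyond a threshold. Some agents respond by stopping at the threshold, and others cut back but stay above it. Since \citet{saez}, the mass of the first group has been used to measure how responsive agents are. To evaluate such a policy one also needs its effects on other outcomes, such as the use of medical care.

\citet{lwx}, henceforth LWX, identify these effects for both groups, the \emph{bunchers} and the \emph{shifters}. Their argument has two steps. A placebo group first reveals the counterfactual density of the assignment variable and the counterfactual mean outcome at each of its values. Rank invariance then says which counterfactual values belong to which observed group. The bunchers are the agents closest to the threshold, and the shifters follow in order.

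The second step is fragile. It generally fails once two agents with the same counterfactual assignment have different elasticities, and LWX note that their remedy, conditioning on covariates, removes only observed differences. Unobserved differences are likely to be related to outcomes: a seriously ill patient is both less responsive to price and more likely to use a hospital. In the LWX application, shifters observed over a range of 180 RMB are matched to a counterfactual range of about 25 RMB. Rank invariance permits this. So does a population in which most agents bunch and a selected minority hardly responds.

This paper determines what the design identifies without rank invariance. We require only that each agent's observed assignment lie in a band that depends on her counterfactual assignment. The widest band says that the kink never raises the assignment or pushes it below the threshold. The narrowest band is rank invariance.

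Our main result, Proposition~\ref{prop:main}, uses the same counterfactual information as LWX, or less, together with bounds on the range of the outcome. It shows that the identified set for cumulative counterfactual outcomes is exactly a corridor between two explicit curves. Sharp joint bounds for any collection of windows and a sharp specification test follow. Corollary~\ref{cor:point} shows that the passage from points to sets cannot be avoided. We then allow the researcher to know the counterfactual outcome distribution. Proposition~\ref{prop:dist} gives sharp bounds on the counterfactual distribution in any window. Proposition~\ref{prop:joint} gives the exact joint set for the buncher and shifter effects, which can be strictly smaller than the set implied by the separate bounds.

The paper relates to three literatures. The first concerns identification in bunching designs. \citet{bnkl} and \citet{bms} show that a single kink does not identify the elasticity without restrictions on the counterfactual density. \citet{goff} allows heterogeneous responses and bounds the bunchers' average response in the assignment variable itself, using shape restrictions and a limit on departures from rank invariance. Our target is a different outcome, for which selection into bunching matters even if the counterfactual density is known. The closest work is LWX, whose model and estimands we adopt.

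The second concerns bounds for latent subpopulations, beginning with the trimming arguments of \citet{hm} and \citet{lee}. \citet{grr} apply trimming to manipulated regression discontinuity designs. \citet{kmv} and \citet{kr} treat multivalued selection variables and mediators. \citet{ino} study randomized thresholds with a continuously distributed score, under rank invariance and under weaker restrictions. At a kink, the band imposes one constraint on trimming for every value of the assignment variable, and we solve this continuum of constraints explicitly.

The third concerns couplings under an order constraint. \citet{amz}, \citet{nw}, and \citet{cw} bound functionals of an ordered pair of random variables with given marginals. Our problem has a third variable, a constraint on both sides, and a marginal known only locally. Two of our tools are borrowed. Lemma~\ref{lem:place} adapts the usual quantile coupling. Lemma~\ref{lem:greedy} is a continuous form of the greedy theorem of \citet{edmonds}, for constraint sets whose finite analogues are the lattice path matroids of \citet{bdn}.

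Section~\ref{sec:setup} sets up the model. Section~\ref{sec:assign} treats the assignment side and Section~\ref{sec:effects} the treatment effects. Section~\ref{sec:est} covers estimation, Section~\ref{sec:ext} gives extensions, and Section~\ref{sec:concl} concludes.

\section{Setup, Counterfactual Information, and Estimands}\label{sec:setup}

\subsection{Policy Environment}

The counterfactual payment schedule is $T^{cf}(x)=tx$. The kinked schedule is $T^{kp}(x)=tx+\Delta t\,(x-x^*)^+$ with $\Delta t>0$. Each agent has an assignment and an outcome under each schedule, $(X^{cf},Y^{cf})$ and $(X^{kp},Y^{kp})$. Only the second pair is observed, and $Y^{kp}$ is integrable.

Agents with $X^{cf}<x^*$ are unaffected, and $X^{cf}=x^*$ has probability zero. All probabilities below are conditional on being \emph{affected}, that is, on $X^{cf}>x^*$. Under Assumption~\ref{as:band}, the affected agents are those observed at or above $x^*$. We write
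\[
X=X^{cf},\qquad Y=Y^{cf},\qquad Z=X^{kp},\qquad G(z)=\Pp(Z\le z),\qquad B=G(x^*)>0 .
\]

\subsection{Potential Assignments}

\begin{assumption}[Response band]\label{as:band}
There are known nondecreasing functions $a,b$ on $[x^*,\infty)$, with $b$ continuous and unbounded and $x^*\le a(x)\le b(x)\le x$, such that $a(X)\le Z\le b(X)$ almost surely.
\end{assumption}

Three cases show the range of this assumption.
\begin{enumerate}
\item \emph{Unrestricted heterogeneity.} Take $a(x)=x^*$ and $b(x)=x$. This holds whenever each agent maximizes $v(x)-T(x)$ for her own concave $v$ and optima are unique.
\item \emph{Bounded elasticities.} In the model of \citet{saez} with individual elasticities in $[\underline e,\overline e]$, take $a(x)=\max\{x^*,\kappa^{\overline e}x\}$ and $b(x)=\max\{x^*,\kappa^{\underline e}x\}$, where $\kappa=(1-t-\Delta t)/(1-t)\in(0,1)$. Setting $\underline e=0$ allows agents who do not respond.
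\item \emph{Rank invariance.} Take $a=b$ equal to the increasing map from $X$ to $Z$ in LWX. Only its values on the local window enter our formulas, and there it is identified by matching quantiles.
\end{enumerate}

\subsection{Counterfactual Outcome Objects}

The outcome is bounded, and we scale it so that $0\le Y\le1$. Define
\[
M_1(x)=\E[Y\one\{X<x\}],\qquad M_0(x)=\E[(1-Y)\one\{X<x\}],\qquad F=M_0+M_1 .
\]

\begin{assumption}[Local counterfactual information]\label{as:info}
On a window $\W=[x^*,\bar x]$ with $x^*<\bar x<\infty$, we have $\underline M_d\le M_d\le\overline M_d$ for $d=0,1$. The functions $\underline M_d,\overline M_d$ are known, continuous, nondecreasing, and zero at $x^*$.
\end{assumption}

We speak of an \emph{exact design} when $\underline M_d=\overline M_d$ for both $d$. This is the information that LWX obtain. Suppose that the counterfactual density $h$ and the function $m(x)=\E[Y\mid X=x]$ each differ from their placebo counterparts by a linear combination of known basis functions that have full rank below the kink. Their Propositions~1 and~2 then identify $h$ and $m$ on $\W$, by an argument that does not use rank invariance. This gives $M_1(x)=\int_{x^*}^x mh$ and $M_0(x)=\int_{x^*}^x(1-m)h$. Unequal envelopes allow the placebo restrictions to hold only approximately. The counterfactual beyond $\bar x$ is unknown in either case.

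\subsection{Treatment-Effect Estimands}

An \emph{observed window} is a set $A=(z_1,z_2]$ with $q_1=G(z_1)<q_2=G(z_2)$. We allow $z_1<x^*$, in which case $q_1=0$. Its average effect is
\begin{equation}\label{eq:tau}
\tau_A=\E[Y^{kp}-Y\mid Z\in A]=\frac{\E[Y^{kp}\one\{Z\in A\}]-\E[Y\one\{Z\in A\}]}{q_2-q_1}.
\end{equation}
The estimands of LWX are $\tau_B$, for the bunchers $\{Z=x^*\}$, and $\tau_S$, for the shifters $\{x^*<Z\le c\}$ with a chosen endpoint $c$. The only unknown in \eqref{eq:tau} is $\E[Y\one\{Z\in A\}]$, so we state results for that quantity.

A \emph{population} is a law of $(X,Y,Z)$ with $X>x^*$ and $0\le Y\le 1$. It is \emph{admissible} if $Z$ has distribution function $G$ and the maintained assumptions hold. The \emph{identified set} of a quantity is the set of values it takes over admissible populations. Mixtures of admissible populations are admissible.

\begin{remark}[Economic sharpness]
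Every admissible population comes from optimizing agents and reproduces the data. If $Z<X$, give the agent $v(x)=tx-\Delta t\,(x-X)^2/\{2(X-Z)\}$. If $Z=X$, give her $v(x)=tx-2\Delta t\,|x-X|$. She then chooses $X$ under $T^{cf}$ and $Z$ under $T^{kp}$. In case~2, some elasticity in $[\underline e,\overline e]$ generates any given pair in the band. Finally, an affected agent's assignment or payment differs between the two schedules, so $Y^{kp}$ can be drawn from its observed law given $Z$.
\end{remark}

\section{Identification of Counterfactual Assignments}\label{sec:assign}

Without rank invariance, an observed group no longer has a unique counterfactual interval. The next lemma describes all the origins it can have.

\begin{lemma}[Feasible origins]\label{lem:place}
Let $\rho$ be a finite measure on $[x^*,\infty)$. Let $\underline H\le\overline H$ be continuous nondecreasing functions on $\W$ that vanish at $x^*$. The following are equivalent.
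\begin{enumerate}
\item There is a measure on pairs $(X,Z)$, carried by $\{X>x^*,\ a(X)\le Z\le b(X)\}$ and with $Z$-marginal $\rho$, whose mass on $\{X<x\}$ lies in $[\underline H(x),\overline H(x)]$ for every $x\in\W$.
\item For every $x\in\W$, $\ \rho(Z<a(x))\le\overline H(x)$ and $\underline H(x)\le\rho(Z\le b(x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $a$ and $b$ are nondecreasing, on the band we have
\begin{equation}\label{eq:incl}
\{Z<a(x)\}\subseteq\{X<x\}\subseteq\{Z\le b(x)\}.
\end{equation}
So 1 implies 2. For the converse, let $r$ lie strictly between $0$ and the total mass of $\rho$, and define
\begin{gather*}
z(r)=\min\{z:\rho([x^*,z])\ge r\},\qquad w(r)=\min\{x\ge x^*:b(x)\ge z(r)\},\\
u(r)=\min\{x\in\W:\overline H(x)\ge r\},\qquad x(r)=\max\{u(r),w(r)\},
\end{gather*}
with $u(r)=\bar x$ if its defining set is empty. Take the image of Lebesgue measure under $r\mapsto(x(r),z(r))$. Its second marginal is $\rho$, and $x(r)\ge u(r)>x^*$.

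We first check the band. Because $b$ is continuous and $b(x^*)=x^*$, we have $b(w(r))=z(r)$. Hence $a(w(r))\le z(r)\le b(x(r))$. Also $\rho(Z<a(u(r)))\le\overline H(u(r))\le r$, so $z(r')\ge a(u(r))$ for every $r'>r$. Thus $z(r)\ge a(u(r))$ except at the countably many jumps of $z(\cdot)$, and $a(x(r))\le z(r)$ almost everywhere.

Now fix $x\in\W$. If $x(r)<x$, then $u(r)<x$, and so $r\le\overline H(x)$. This gives the upper bound on the mass. If $r<\underline H(x)$, then $r$ is below the total mass of $\rho$, and by continuity $r\le\underline H(x')$ for some $x'<x$. It follows that $u(r)\le x'$. It also follows that $r\le\rho(Z\le b(x'))$, so $z(r)\le b(x')$ and $w(r)\le x'$. Hence $x(r)<x$, which gives the lower bound.
\end{proof}

\section{Identification of Treatment Effects}\label{sec:effects}

\subsection{The sharp identified set}

The data and the band determine
\[
\alpha(x)=\Pp(Z<a(x)),\qquad \beta(x)=\Pp(Z\le b(x)).
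\]
Write $\vee$ and $\wedge$ for maximum and minimum. For $q\in[0,1]$, define
\begin{align}
\Ku(q)&=\inf_{x\in\W}\ \min\Big\{\overline M_1(x)+(q-\alpha(x))^+,\ \ (q\vee\beta(x))-\underline M_0(x)\Big\},\label{eq:Ku}\\
\Kl(q)&=\sup_{x\in\W}\ \max\Big\{\underline M_1(x)-(\beta(x)-q)^+,\ \ (q\wedge\alpha(x))-\overline M_0(x)\Big\}.\label{eq:Kl}
\end{align}
Call a function $\Theta$ on $[0,1]$ a \emph{path} if $\Theta(0)=0$ and both $\Theta(q)$ and $q-\Theta(q)$ are nondecreasing.

\begin{proposition}[Identification without rank invariance]\label{prop:main}
Maintain Assumptions~\ref{as:band} and~\ref{as:info}. An admissible population exists if and only if $\Kl\le\Ku$ on $[0,1]$. In an exact design this is equivalent to $\alpha\le F\le\beta$ on $\W$. When one exists, the following hold.
\begin{enumerate}
\item The identified set for the function $z\mapsto\E[Y\one\{Z\le z\}]$ is
\[
\{\Theta\circ G:\ \Theta\text{ is a path and }\Kl\le\Theta\le\Ku\}.
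\]
\item Let $z_1<\dots<z_n$, $q_j=G(z_j)$, and $q_0=\theta_0=0$. The joint identified set for $\theta_j=\E[Y\one\{Z\le z_j\}]$, $j=1,\dots,n$, is the polytope
\[
\Kl(q_j)\le\theta_j\le\Ku(q_j),\qquad 0\le\theta_j-\theta_{j-1}\le q_j-q_{j-1}.
\]
\item For an observed window $A$, the identified set for $\E[Y\one\{Z\in A\}]$ is $[\Pl_A,\Pu_A]$, where
\begin{equation}\label{eq:P}
\Pl_A=\big(\Kl(q_2)-\Ku(q_1)\big)^+,\qquad \Pu_A=\min\big\{q_2-q_1,\ \Ku(q_2)-\Kl(q_1)\big\}.
\end{equation}
\end{enumerate}
\end{proposition}

\noindent\textit{\textbf{Intuition.}} Cut the counterfactual distribution at $x$. The outcome total of agents observed at or below $z$ is at most the outcome total originating below $x$, plus the number of agents who can reach $z$ from above $x$. The data and the band limit that number. The proposition says that the best single cut gives the exact bound, and that the bounds for all $z$ can be attained together.

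\begin{proof}
Given a population with $Z\sim G$, put $\theta(z)=\E[Y\mid Z=z]\in[0,1]$. Then $\Theta(q)=\int_0^q\theta(G^{-1}(r))\,dr$ is a path, and $\Theta(G(z))=\E[Y\one\{Z\le z\}]$. If the population is admissible, taking expectations in \eqref{eq:incl} with weights $Y$ and $1-Y$ gives, for all $x\in\W$,
\begin{equation}\label{eq:four}
\begin{aligned}
\Theta(\alpha(x))&\le\overline M_1(x), &\qquad \underline M_1(x)&\le\Theta(\beta(x)),\\
\alpha(x)-\Theta(\alpha(x))&\le\overline M_0(x), & \underline M_0(x)&\le\beta(x)-\Theta(\beta(x)).
\end{aligned}
\end{equation}

Conversely, let a path satisfy \eqref{eq:four}. Then $\Theta\circ G$ and $G-\Theta\circ G$ are the distribution functions of measures $\rho_1$ and $\rho_0$ that add up to the law of $Z$. By \eqref{eq:four}, Lemma~\ref{lem:place} applies to $\rho_d$ with envelopes $\underline M_d,\overline M_d$. Give the resulting agents the outcome $Y=d$ and add the two measures. This is an admissible population with $\E[Y\one\{Z\le z\}]=\Theta(G(z))$.

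For a path, $\Theta(p)\le k$ holds if and only if $\Theta(q)\le k+(q-p)^+$ for all $q$. Likewise, $\Theta(p)\ge k$ holds if and only if $\Theta(q)\ge k-(p-q)^+$ for all $q$. Applied to the four inequalities, this shows that \eqref{eq:four} is equivalent to $\Kl\le\Theta\le\Ku$. Part~1 follows, as does the necessity of $\Kl\le\Ku$.

Each term in \eqref{eq:Ku} and \eqref{eq:Kl} is nondecreasing and $1$-Lipschitz in $q$, and so are $\Ku$ and $\Kl$. The choice $x=x^*$ gives $\Ku(0)\le0\le\Kl(0)$. If $\Kl\le\Ku$, both are therefore paths, and an admissible population exists.

In an exact design, adding the two rows of \eqref{eq:four} gives $\alpha\le F\le\beta$. Conversely, define a path by $\Theta(F(x))=M_1(x)$ for $x\in\W$, and keep it constant beyond $F(\bar x)$. If $\alpha\le F\le\beta$, this path satisfies \eqref{eq:four}, because $\Theta(q)$ and $q-\Theta(q)$ are nondecreasing.

The inequalities in part~2 are necessary by part~1. Given a solution, let $\Theta_0$ interpolate the points $(q_j,\theta_j)$ linearly and be constant after $q_n$. Then $\Kl\vee(\Ku\wedge\Theta_0)$ is a path between $\Kl$ and $\Ku$ through the same points.

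The bounds in part~3 follow from part~2. The upper one is attained at $\theta_1=\Kl(q_1)$ and $\theta_2=\min\{\Ku(q_2),\theta_1+q_2-q_1\}$. The lower one is attained at $\theta_1=\Ku(q_1)$ and $\theta_2=\max\{\Kl(q_2),\theta_1\}$. Both pairs lie in the polytope because $\Kl$ and $\Ku$ are paths.
\end{proof}

For example, take an exact design with unrestricted heterogeneity, so that $\alpha=0$ and $\beta=G$. The sharp bounds for bunchers are
\[
\sup_{x\in\W}\big\{M_1(x)-\Pp(x^*<Z\le x)\big\}\ \le\ \E[Y\one\{Z=x^*\}]\ \le\ B-\sup_{x\in\W}\big\{M_0(x)-\Pp(x^*<Z\le x)\big\}.
\]
They are informative whenever few shifters are observed just above the kink relative to the counterfactual masses $M_1$ and $M_0$ there.

\subsection{When are the effects point identified?}

Consider an exact design that has an admissible population. Fix $q=G(z)$ and suppose that $F(x_q)=q$ for some $x_q\in\W$. The LWX formulas set $\E[Y\one\{Z\le z\}]=M_1(x_q)$. Their marginal buncher is $x_q$ at $q=B$, and their equal-mass endpoint is $x_q$ at $q=G(c)$. To compare, define the nonnegative functions
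\begin{align*}
n(x)&=\min\{F(x)-\alpha(x),\ \beta(x)-F(x),\ (q-\alpha(x))^+,\ (\beta(x)-q)^+\},\\
\xi_d(x)&=\max\{M_d(x)-M_d(x_q),\ M_{1-d}(x_q)-M_{1-d}(x)\}.
\end{align*}
Checking the cases $F\le q$ and $F\ge q$ shows that the minimum inside \eqref{eq:Ku} equals $M_1+(q-F)^++n$, which is $M_1(x_q)+\xi_1+n$. Exchanging $M_0$ and $M_1$ turns $\Ku(q)$ into $q-\Kl(q)$. Hence
\begin{equation}\label{eq:corr}
\Ku(q)=M_1(x_q)+\inf_{\W}(\xi_1+n),\qquad \Kl(q)=M_1(x_q)-\inf_{\W}(\xi_0+n).
\end{equation}
The sharp bounds are thus the LWX value plus or minus an explicit correction. Under rank invariance, $n(x)=0$ for $x>x_q$. Both corrections then vanish when $x_q<\bar x$, and Proposition~\ref{prop:main} returns the LWX result.

\begin{corollary}[Necessity of rank invariance]\label{cor:point}
Suppose that $x^*<x_q<\bar x$ and that $M_0$ and $M_1$ are strictly increasing near $x_q$, as they are if $h>0$ and $0<m<1$ there. The following are equivalent.
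\begin{enumerate}
\item $\E[Y\one\{Z\le z\}]$ is point identified.
\item $\alpha(x_q+)=q$ or $\beta(x_q-)=q$.
\item In every admissible population, $\{Z\le z\}=\{X\le x_q\}$ almost surely.
\end{enumerate}
Moreover, $\tau_A$ is point identified if and only if $\E[Y\one\{Z\le z\}]$ is point identified at both $z=z_1$ and $z=z_2$.
\end{corollary}

\begin{proof}
Suppose 1 holds. By \eqref{eq:corr}, $\xi_1(x_k)+n(x_k)\to0$ along some sequence. Strict monotonicity forces $x_k\to x_q$, so $F(x_k)\to q$. Since $n(x_k)\to0$, either $\alpha(x_k)\to q$ or $\beta(x_k)\to q$ along a subsequence. Monotonicity and $\alpha\le F\le\beta$ give
\[
\limsup\alpha(x_k)\le\alpha(x_q+)\le q\le\beta(x_q-)\le\liminf\beta(x_k),
\]
and 2 follows.

If $\alpha(x_q+)=q$, then for each $x\in(x_q,\bar x]$ we have $\{Z\le z\}\subseteq\{Z<a(x)\}\subseteq\{X<x\}$ almost surely. If $\beta(x_q-)=q$, then for each $x\in[x^*,x_q)$ we have $\{X<x\}\subseteq\{Z\le b(x)\}\subseteq\{Z\le z\}$ almost surely. Let $x\to x_q$. The two events in 3 are then nested and both have probability $q$, so 3 holds. That 3 implies 1 is immediate.

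For the last claim, put $g_i=\Ku(q_i)-\Kl(q_i)$. By \eqref{eq:P},
\[
\Pu_A-\Pl_A=\min\big\{q_2-q_1,\ \ \Ku(q_2)-\Kl(q_1),\ \ q_2-q_1-\Kl(q_2)+\Ku(q_1),\ \ g_1+g_2\big\}.
\]
Because $\Kl$ and $\Ku$ are paths, each of the last three terms is at least $g_1\vee g_2$. The width is therefore zero exactly when $g_1=g_2=0$.
\end{proof}

With unrestricted heterogeneity, for instance, $\tau_B$ is point identified only if no shifters are observed between the kink and the location of the LWX marginal buncher.

\subsection{Distributional information}

The extreme populations in Proposition~\ref{prop:main} have binary outcomes, which a known conditional mean cannot rule out. A design may reveal more. The placebo restriction can be imposed on each indicator $\one\{Y>y\}$, or an untreated sample may be available.

\begin{assumption}[Local counterfactual distribution]\label{as:dist}
The law of $(X,Y)$ on $\{X<\bar x\}$ is known, and $X$ has no atoms there.
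\end{assumption}

In the rest of this section, Assumption~\ref{as:dist} replaces Assumption~\ref{as:info}, and an admissible population is assumed to exist. Let $\Omega$ consist of the pairs $(x,y)$ with $x<\bar x$ and one more point $\partial$, which stands for all agents outside the window. Set $X(\partial)=\bar x$. The law $\mu$ on $\Omega$ is known.

Partition $[x^*,\infty)$ into finitely many Borel sets $A_j$. Functions $s_j\ge0$ on $\Omega$ that sum to one equal $\Pp(Z\in A_j\mid\omega)$ in some admissible population if and only if, for every $j$ and $x\in\W$,
\begin{equation}\label{eq:sel}
\begin{gathered}
\int s_j\,d\mu=\Pp(Z\in A_j),\\
\Pp(Z\in A_j,\,Z<a(x))\le\int_{\{X<x\}}s_j\,d\mu\le\Pp(Z\in A_j,\,Z\le b(x)).
\end{gathered}
\end{equation}
Necessity follows from \eqref{eq:incl}. For sufficiency, apply Lemma~\ref{lem:place} to the law of $Z$ restricted to $A_j$, with both envelopes equal to the middle term. Inside the window, draw $Y$ given $X$ from its conditional law under $s_j\,d\mu$. Outside the window, $Y$ may be chosen freely in each class.

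Let $\mathcal S_A$ be the set of $s:\Omega\to[0,1]$ for which $(s,1-s)$ satisfies \eqref{eq:sel} for the partition $(A,A^c)$. It is nonempty, convex, and weak$^*$ compact in $L^\infty(\mu)$. For an event $E\subseteq\Omega$ and a bounded measurable $V$, define
\[
r_A(E)=\max_{s\in\mathcal S_A}\int_Es\,d\mu,\qquad \Psi_A(V)=\max_{s\in\mathcal S_A}\int Vs\,d\mu .
\]
Let $\Ku_E$, $\Kl_E$, $\Pu_A(E)$, and $\Pl_A(E)$ denote \eqref{eq:Ku}--\eqref{eq:P} for the exact design with $M_1(x)=\mu(E\cap\{X<x\})$ and $M_0=F-M_1$.

\begin{lemma}[Single events]\label{lem:event}
Let $A$ be an observed window. If $\partial\in E$, then $r_A(E)=\Pu_A(E)$. If $\partial\notin E$, then $\min_{s\in\mathcal S_A}\int_Es\,d\mu=\Pl_A(E)$. For every $E$,
\begin{equation}\label{eq:rank}
r_{[x^*,z]}(E)=\min\{\mu(E),\ \Ku_E(G(z))\}.
\end{equation}
\end{lemma}

\begin{proof}
Proposition~\ref{prop:main}, applied to the outcome $\one_E$, shows that all three expressions are valid bounds. For attainment, take any path $\Theta$ between $\Kl_E$ and $\Ku_E$. The proof of that proposition builds a population $(X,\ell,Z)$ with a binary outcome $\ell$. Inside the window, $(X,\ell)$ has the same law as $(X,\one_E)$. Drawing $Y$ from its conditional law given $X$ and $\one_E=\ell$ therefore produces an admissible population with $\one_E=\ell$ inside the window.

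If $\partial\in E$, then $\one_E\ge\ell$ everywhere, so a path that attains $\Pu_A(E)$ proves the first claim. This also gives \eqref{eq:rank} in that case. If $\partial\notin E$, then $\one_E\le\ell$ everywhere, and the second claim follows in the same way.

It remains to prove \eqref{eq:rank} when $\partial\notin E$. Use the path $\Theta=\min\{\mu(E),\Ku_E\}$. It lies above $\Kl_E$, because it lies above the path of $\one_E$ in any admissible population. We have $\E[\ell]=\Theta(1)\le\mu(E)$, and the agents inside the window already contribute $\mu(E)$. Hence $\ell=0$ outside the window, so $\ell=\one_E$ and the bound is attained.
\end{proof}

The next lemma shows that one selection is optimal for all level sets at once. We use the minimax theorem of \citet{fan}. Let $\mathcal K$ be a compact convex subset of a Hausdorff topological vector space, and let $\Lambda$ be a convex set. If a real function $f$ is concave and upper semicontinuous in its first argument and convex in its second, then $\max_{\mathcal K}\inf_\Lambda f=\inf_\Lambda\max_{\mathcal K}f$.

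\begin{lemma}[Simultaneous trimming]\label{lem:greedy}
For bounded measurable $V$ and any $v_0\le\inf V$,
\begin{equation}\label{eq:choquet}
\Psi_A(V)=v_0\,\Pp(Z\in A)+\int_{v_0}^\infty r_A(\{V>v\})\,dv .
\end{equation}
Every maximizer attains $r_A(E)$ for every set $E$ of the form $\{V>v\}$ or $\{V\ge v\}$.
\end{lemma}

\begin{proof}
Let $I(V)$ be the right side of \eqref{eq:choquet}, which does not depend on $v_0$. Writing $V=v_0+\int_{v_0}^\infty\one\{V>v\}\,dv$ gives $\Psi_A(V)\le I(V)$.

For the reverse inequality, put $\Omega_x=\{X<x\}$ for $x\in\W$ and $\Omega_\infty=\Omega$. The constraints defining $\mathcal S_A$ have the form $L(x)\le\int_{\Omega_x}s\,d\mu\le U(x)$, with $L(\infty)=U(\infty)=\Pp(Z\in A)$. For a finitely supported family of real numbers $\gamma=(\gamma_x)$, define
\[
\phi_\gamma=\sum_x\gamma_x\one_{\Omega_x},\qquad \Gamma(\gamma)=\sum_x\max\{\gamma_xU(x),\gamma_xL(x)\}.
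\]
The infimum over $\gamma$ of $\Gamma(\gamma)-\int\phi_\gamma s\,d\mu$ is $0$ if $s\in\mathcal S_A$ and $-\infty$ otherwise. The minimax theorem on $\{0\le s\le1\}$ gives
\begin{equation}\label{eq:dual}
\Psi_A(V)=\inf_\gamma\Big\{\int(V-\phi_\gamma)^+d\mu+\Gamma(\gamma)\Big\}.
\end{equation}

Fix $\gamma$, supported in $x_1<\dots<x_n=\infty$. Put $\phi_j=\sum_{i\ge j}\gamma_{x_i}$ and $\phi_{n+1}=0$. Adding one constant to both $V$ and $\gamma_\infty$ changes $I(V)$ and the expression in braces by the same amount. We may therefore assume that $V$ and all the $\phi_j$ are nonnegative. For $v>0$, let
\[
\gamma^v_{x_j}=\one\{\phi_j>v\}-\one\{\phi_{j+1}>v\}.
\]
Then $\phi_{\gamma^v}=\one\{\phi_\gamma>v\}$. Each $\gamma^v_{x_j}$ is zero or has the sign of $\gamma_{x_j}$, and it integrates over $v>0$ to $\gamma_{x_j}$. Hence $\int_0^\infty\Gamma(\gamma^v)\,dv=\Gamma(\gamma)$. Since $\one\{V>v\}\le\one\{V>v\ge\phi_\gamma\}+\phi_{\gamma^v}$, we have
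\[
r_A(\{V>v\})\le\mu(V>v\ge\phi_\gamma)+\Gamma(\gamma^v).
\]
Integrating over $v>0$ shows that $I(V)$ is at most the expression in braces in \eqref{eq:dual}. This proves \eqref{eq:choquet}.

A maximizer must then attain $r_A(\{V>v\})$ for almost every $v$. Both $r_A(E)$ and $\int_Es\,d\mu$ change by at most $\mu(E\triangle E')$ when $E$ is replaced by $E'$. The equality therefore passes to monotone limits, which cover all the stated sets.
\end{proof}

For $0\le y<1$, write $\Pl_A(y)$ and $\Pu_A(y)$ for the bounds \eqref{eq:P} in the exact design with $M_1(x)=\Pp(Y>y,\,X<x)$ and $M_0=F-M_1$.

\begin{proposition}[Distributional identification]\label{prop:dist}
Under Assumptions~\ref{as:band} and~\ref{as:dist}, for every observed window $A$,
\[
\Pl_A(y)\le\Pp(Y>y,\,Z\in A)\le\Pu_A(y),\qquad 0\le y<1 .
\]
One admissible population attains the upper bound for all $y$ at once, and another attains the lower bound for all $y$ at once. Consequently, the identified set for $\E[Y\one\{Z\in A\}]$ is
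\[
\Big[\int_0^1\Pl_A(y)\,dy,\ \int_0^1\Pu_A(y)\,dy\Big],
\]
and these two populations give the sharp bounds on every quantile of $Y$ given $Z\in A$.
\end{proposition}

\begin{proof}
Validity is Proposition~\ref{prop:main} for the outcome $\one\{Y>y\}$. For the upper bound, give all agents outside the window the outcome $1$, so that $Y$ becomes a function on $\Omega$. By Lemma~\ref{lem:greedy}, one $s\in\mathcal S_A$ maximizes $\int_{\{Y>y\}}s\,d\mu$ for all $y$. These events contain $\partial$, so the maxima are $\Pu_A(y)$ by Lemma~\ref{lem:event}.

For the lower bound, give those agents the outcome $0$ and apply Lemma~\ref{lem:greedy} to $-Y$. The maximizer puts the greatest possible mass on every $\{Y\le y\}$, and hence the least on every $\{Y>y\}$. By Lemma~\ref{lem:event} that mass is $\Pl_A(y)$. Mixtures of the two populations give all intermediate means.
\end{proof}

\begin{remark}[Unbounded outcomes]
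If $\alpha(\bar x)\ge q_2$, no agent outside the window is observed in $A$. Applying Proposition~\ref{prop:dist} to a bounded, strictly increasing transformation of $Y$ then gives the sharp bounds for any integrable outcome.
\end{remark}

\subsection{Joint identification of the buncher and shifter effects}

With mean information, Proposition~\ref{prop:main} describes the joint set for $(\tau_B,\tau_S)$ by the bounds for bunchers, for shifters, and for the two groups pooled. It is a polygon with at most six sides. One might expect the same description under Assumption~\ref{as:dist}, using the bounds of Proposition~\ref{prop:dist}. This is false.

\begin{example}\label{ex:diamond}
Take $x^*=0$, $c=1$, $\bar x=4$, and unrestricted heterogeneity. One third of agents have $Z=0$, one third are uniform on $(0,1)$, and one third are uniform on $(2,3)$. Counterfactually, one third have $Y=\frac12$ and $X$ uniform on $(1,2)$. The other two thirds have $X$ uniform on $(3,4)$, and half of them have $Y=1$ and half $Y=0$, independently of $X$.

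The only restriction is that agents with $Y=\frac12$ cannot be observed in $(2,3)$. Every allocation of the three types to the three observed groups is thus a mixture of four permutations. The counterfactual means of bunchers and shifters range over the convex hull of $(\frac12,0)$, $(\frac12,1)$, $(0,\frac12)$, and $(1,\frac12)$. The point $(0,1)$ satisfies the sharp bounds for each group and for the two pooled, but it is not attainable.
\end{example}

The exact set requires one scalar minimization. Write $\Psi_B$ and $\Psi_{BS}$ for $\Psi_A$ with $A=\{x^*\}$ and $A=[x^*,c]$, and define $\mathcal S_B$ and $\mathcal S_{BS}$ likewise. Both functionals are explicit, by \eqref{eq:rank} and \eqref{eq:choquet}. Let $J\subseteq\Omega$ consist of the agents inside the window with $a(X)=x^*$ and $b(X)>c$, together with $\partial$ if $a(\bar x)=x^*$. These are the agents whose band allows them both to bunch and to exceed $c$.

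\begin{proposition}[Joint identification]\label{prop:joint}
Under Assumptions~\ref{as:band} and~\ref{as:dist}, the identified set for
\[
\big(\E[Y\one\{Z=x^*\}],\ \E[Y\one\{x^*<Z\le c\}]\big)
\]
is compact and convex. For $(\lambda_B,\lambda_S)\in\mathbb R^2$, let $V_j=\lambda_jY$ inside the window and $V_j(\partial)=\lambda_j^+$, and put $D=V_B-V_S$. The support function of the set at $(\lambda_B,\lambda_S)$ is
\begin{equation}\label{eq:support}
\inf_{p\in\mathbb R}\Big\{\Psi_B\big(D\one_{J^c}+p\one_J\big)+\Psi_{BS}\big(V_S+(D-p)^+\one_J\big)\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $(s_B,s_S,s_O)$ satisfy \eqref{eq:sel} for the partition $\{x^*\}$, $(x^*,c]$, $(c,\infty)$. The two coordinates equal $\int_{\{X<\bar x\}}Ys_j\,d\mu+o_j$ for $j=B,S$, where the outside contribution $o_j$ ranges freely over $[0,s_j(\partial)\mu(\{\partial\})]$. The identified set is thus a continuous linear image of a compact convex set. Its support function is the maximum of $\int(V_Bs_B+V_Ss_S)\,d\mu$ over these triples.

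We claim that the triples satisfying \eqref{eq:sel} are exactly those of the form
\[
s_B=s\one_{J^c}+\tilde s,\qquad s_S=s'-s_B,\qquad s_O=1-s',
\]
where
\begin{equation}\label{eq:split}
s\in\mathcal S_B,\qquad s'\in\mathcal S_{BS},\qquad 0\le\tilde s\le s'\one_J,\qquad \int\tilde s\,d\mu=\int_Js\,d\mu .
\end{equation}
Any triple satisfying \eqref{eq:sel} has this form, with $s=s_B$, $s'=s_B+s_S$, and $\tilde s=s_B\one_J$.

Conversely, assume \eqref{eq:split}. The band implies that $s=0$ where $a(X)>x^*$, and that $s'=1$ for agents inside the window with $b(X)\le c$. Every point of $J^c$ is of one of these two kinds, so $s_S\ge0$. The total masses are correct, and $s_O$ satisfies \eqref{eq:sel} because $s'\in\mathcal S_{BS}$. The function $s_B$ has mass $B$ and vanishes where $a(X)>x^*$, so it also satisfies \eqref{eq:sel}. Two inequalities remain for $s_S$.
\begin{itemize}
\item The upper inequality follows from the total mass if $b(x)>c$. If $b(x)\le c$, then $s_S=1-s$ on $\{X<x\}$. Since $s\in\mathcal S_B$, its integral there is at most $\Pp(x^*<Z\le b(x))$, as required.
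\item The lower inequality is trivial if $a(x)=x^*$. If $a(x)>x^*$, all the mass of $s_B$ lies in $\{X<x\}$. Hence
\[
\int_{\{X<x\}}s_S\,d\mu=\int_{\{X<x\}}s'\,d\mu-B\ \ge\ \Pp(x^*<Z\le c,\ Z<a(x)).
\]
\end{itemize}
This proves the claim.

In the new variables the objective is $\int V_Ss'\,d\mu+\int_{J^c}Ds\,d\mu+\int D\tilde s\,d\mu$. Replace the last constraint in \eqref{eq:split} by the term $p\,(\int_Js\,d\mu-\int\tilde s\,d\mu)$, and apply the minimax theorem to the compact convex set defined by the other three. For fixed $p$, the best $\tilde s$ contributes $\int_J(D-p)^+s'\,d\mu$. The maximizations over $s$ and $s'$ then separate, and they give \eqref{eq:support}.
\end{proof}

\section{Estimation and Inference}\label{sec:est}

The bounds can be estimated in two steps. First estimate $G$ and the envelopes, for example by integrating the LWX estimates of $mh$ and $(1-m)h$. Then evaluate \eqref{eq:Ku}--\eqref{eq:P}, which takes one pass over the bins for each $q$. The second step preserves the uniform convergence rate of the first.

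\begin{proposition}[Uniform stability]\label{prop:stab}
Suppose that an estimated distribution function $\widehat G$ and the estimates of $\underline M_d,\overline M_d$ are all within $\varepsilon$ of their targets in supremum norm. Then the plug-in estimates of $\Pl_A$ and $\Pu_A$ are within $6\varepsilon$ of their targets, for all observed windows and all bands simultaneously.
\end{proposition}

\begin{proof}
Each of $q=G(z)$, $\alpha(x)$, and $\beta(x)$ is a value or a left limit of $G$, so each has error at most $\varepsilon$. Every term in \eqref{eq:Ku} and \eqref{eq:Kl} then has error at most $3\varepsilon$. Infima and suprema preserve this bound, and \eqref{eq:P} at most doubles it.
\end{proof}

Suppose these errors, and the error in $z\mapsto\E[Y^{kp}\one\{Z\le z\}]$, are at most $\varepsilon$ with probability $1-\eta$. Widen the plug-in interval for the numerator of \eqref{eq:tau} by $8\varepsilon$ on each side, and allow an error of $2\varepsilon$ in the denominator. The resulting confidence sets are conservative, but they cover all windows and bands together with probability at least $1-\eta$. The researcher can therefore report the widest band under which a conclusion survives, in the spirit of \citet{mp}.

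\section{Extensions and Sensitivity}\label{sec:ext}

\subsection{Small departures from rank invariance}

Consider an exact design in which ranks can move by at most $\delta\in(0,B)$. On $\W$, take $a(x)=G^{-1}(F(x)-\delta)$ and $b(x)=G^{-1}(F(x)+\delta)$, with $G^{-1}(r)=x^*$ for $r\le B$. Assume that $G$ is continuous and strictly increasing on $[x^*,\infty)$, that $B+\delta<F(\bar x)<1-\delta$, and that $b(x)\le x$. Let $I=(x_-,x_+)$, where $F(x_\pm)=B\pm\delta$, and let $\bar m=\E[Y\mid X\in I]$.

At $q=B$, the minimum inside \eqref{eq:Ku} equals $B-M_0(x)$ when $F(x)\le B-\delta$. It equals $M_1(x)+\delta$ when $B-\delta<F(x)\le B+\delta$, and $M_1(x)$ after that. This and the same calculation with $M_0$ and $M_1$ exchanged give
\[
\Ku(B)=M_1(x_-)+\min\{\delta,2\delta\bar m\},\qquad \Kl(B)=M_1(x_-)+(2\delta\bar m-\delta)^+ .
\]
The identified interval for $\tau_B$ therefore has length $2\delta\min\{\bar m,1-\bar m\}/B$. Under Assumption~\ref{as:dist}, we apply this to $\one\{Y>y\}$ and integrate over $y$. The length becomes
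\begin{equation}\label{eq:width}
\frac{2\delta}{B}\ \E\big[\,|Y-\operatorname{med}(Y\mid X\in I)|\ \big|\ X\in I\,\big].
\end{equation}
If outcomes remain dispersed near the marginal buncher, departures from rank invariance matter to first order in $\delta$.

\subsection{Responsiveness unrelated to outcomes}

A researcher may accept heterogeneous responses but assume that $\E[Y\mid X,Z]=m(X)$. This is close to the rank sufficiency condition of \citet{ino}. Take an exact design with $\alpha(\bar x)\ge q_2$. Then $\E[Y\one\{Z\in A\}]=\E[m(X)\one\{Z\in A\}]$, and Proposition~\ref{prop:dist} applies with $m(X)$ in place of $Y$. The bounds remain sharp, because $Y$ can be drawn given $X$ independently of $Z$.

Two consequences follow. If $m$ is nondecreasing on $\W$, the lowest counterfactual mean for bunchers comes from selecting the lowest values of $X$. The LWX value of $\tau_B$ is then the upper endpoint of the identified interval. If $m$ is Lipschitz and $h$ is bounded away from zero, the length \eqref{eq:width} falls to $O(\delta^2)$. The first-order sensitivity thus comes from selection on outcomes.

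\section{Conclusion}\label{sec:concl}

A kink remains informative about downstream outcomes when agents differ in unobserved responsiveness. With the counterfactual information used by LWX and a bounded outcome, everything that can be learned about mean effects across observed windows is described by two explicit curves. Under a nondegeneracy condition, the curves meet only where the band forces rank invariance. Knowing the counterfactual outcome distribution can narrow the bounds, and the joint set for bunchers and shifters remains explicit.

The results have limits. We treat sharp bunching, so diffuse bunching would need a model of optimization error. Proposition~\ref{prop:main} is sharp for envelopes on $M_0$ and $M_1$, and a finer shape restriction that implies those envelopes could give a smaller set. With distributional information and three or more windows, the joint set is characterized by the linear system \eqref{eq:sel}, but we have no formula comparable to \eqref{eq:support}. Finally, we have not re-estimated the LWX application, so how much of its estimated effects could reflect selection remains an empirical question.

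\end{document}
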